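\documentclass[reprint,amsmath,amssymb,prl]{revtex4-1}
\usepackage{hyperref}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\MTG}{M_{\mathrm{TG}}}

\begin{document}
\title{Threshold and Gap of the Photon-mediated Peierls Transition\\ for Any Number of Tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Light scattered into a multimode cavity can act like phonons and drive a Peierls transition in an array of one-dimensional gases. The existing theory treats this light classically and predicts that strongly repulsive bosons acquire a gap at arbitrarily weak pumping. We solve the problem near the Tonks-Girardeau limit for any number $N\ge2$ of tubes, without a mean-field approximation. Bosons with finite Lieb-Liniger parameter $\gamma$ remain gapless up to a matter-light coupling $\eta_c\simeq16N/[(N+2)\gamma]$. Above it we obtain the gap in closed form, including its numerical prefactor, with a relative error that vanishes as $\gamma\to\infty$. The formula extends the known gap of the SU($N$) Gaudin-Yang gas to a regime where that symmetry is broken and its Bethe ansatz does not apply. We also derive the correlations of the cavity field.
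\end{abstract}

\maketitle

\textit{Introduction} ---
A one-dimensional (1D) metal on a deformable lattice lowers its energy by forming a density wave at twice the Fermi wavevector. Confocal cavities bring this physics within reach of cold atoms, since their degenerate modes mediate a short-ranged attraction~\cite{Vaidya} and support an optical lattice that can vibrate~\cite{Guo}. Rylands \textit{et al.}~\cite{Rylands} proposed placing $N$ tubes of strongly repulsive bosons in such a cavity. Treating the light as a mean field, they found a gap at every matter-light coupling $\eta>0$. It was exponentially small in the Tonks-Girardeau (TG) limit and a power of $\eta$ at finite repulsion.

Several related problems are understood beyond mean field. Cazalilla and Ho~\cite{CazalillaHo} noted that two attracting TG gases are equivalent to the Gaudin-Yang Fermi gas, and that away from the TG limit they undergo a Berezinskii-Kosterlitz-Thouless (BKT) transition. BKT transitions with more components have known exponents~\cite{Bulgadaev}, and thresholds caused by quantum phonons are familiar from spin chains~\cite{Citro}. The gap itself, with its prefactor, is known for the SU($N$)-symmetric Fermi gas. It was found for $N=2$ in Refs.~\cite{Krivnov,LarkinSak} and for all $N$ by Mari\~no and Reis~\cite{MarinoReis}. The large-$N$ limit of a related Bethe ansatz reproduces a Peierls crystal~\cite{Melin}. These solutions do not cover bosons with finite repulsion, which breaks the SU($N$) symmetry.

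In this Letter, we determine the threshold and the gap at large finite repulsion for every $N\ge2$. The main result is Eq.~\eqref{main}. It has no adjustable cutoff, and it describes Bose and Fermi gases on both sides of the TG point. It replaces the bosonic power law of Ref.~\cite{Rylands}, which we show cannot hold. Our method follows Larkin and Sak~\cite{LarkinSak}: we integrate the two-loop renormalization group (RG) from initial conditions known to second order. The results are controlled asymptotic expansions in the usual sense of field theory, and we test them against exact solutions in two independent limits.

\textit{Model} ---
We use the model of Ref.~\cite{Rylands}, at zero temperature and with $\hbar=1$:
\begin{equation}\label{H}
H=H_{\rm cav}+\sum_{t=1}^N\Big[H^{\rm LL}_t-g\int\dd x\,\Phi(x)\rho_t(x)\Big].
\end{equation}
Here $H^{\rm LL}_t$ is the Lieb-Liniger Hamiltonian of tube $t$, for atoms of mass $m$ with pair potential $g_{\rm 1D}\delta(x)$. Each density $\rho_t$ has mean $\rho_0$. The field $\Phi$ is built from a complete set of degenerate cavity modes, with detuning $\omega$ and loss rate $\kappa$. We write $k_F=\pi\rho_0$, $v_F=k_F/m$ and $E_F=v_Fk_F$. As in Ref.~\cite{Rylands}, $\eta$ is defined so that a static profile $\rho(x)$ common to all tubes produces the field $g\Phi=\pi v_F\eta\rho$.

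\textit{Steady state} ---
The proposed detuning is tens of MHz, while $E_F$ is below a kHz. We therefore take $\omega\gg\kappa,E_F$. The light then follows the atoms as an operator,
\begin{equation}\label{slave}
g\Phi(x)=\frac{\pi v_F\eta}{N}\sum_t\rho_t(x),
\end{equation}
up to short-ranged vacuum noise. Completing the square in Eq.~\eqref{H} gives
\begin{equation}\label{Heff}
H^{\rm eff}=\sum_tH^{\rm LL}_t(\gamma)-\frac{\pi v_F\eta}{N}\sum_{t<s}\int\dd x\,\rho_t\rho_s .
\end{equation}
The terms with $t=s$ have been absorbed into the Lieb-Liniger parameter, $\gamma=mg_{\rm 1D}/\rho_0-\pi^2\eta/N$. A single tube thus has no Peierls transition. Mean-field theory is the limit $N\to\infty$ of Eq.~\eqref{Heff}, and we keep $N$ finite.

\textit{Low energy \& Bosonization} ---
At $\eta=0$ each tube is a Luttinger liquid with parameter $K$ and velocity $v_F/K$. Its $2k_F$ density is proportional to $e^{-2i\phi_t}$, of dimension $K$~\cite{Giamarchi}. We measure the distance from the TG limit by~\cite{Ristivojevic}
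\begin{equation}
\delta\equiv\ln K=4/\gamma-4/\gamma^2+O(\gamma^{-3}).
\end{equation}
Polarized fermions with a short-range interaction are described by the same expansion~\cite{Cheon}, with $\delta<0$ if they repel.

The cavity conserves the total momentum and the atom number in each tube. Apart from gradient terms, it can therefore generate only the operators $\exp(2i\sum_tm_t\phi_t)$, with integers obeying $\sum_tm_t=0$. Their dimensions are at least $2K+O(\eta)$. For any $K>1$ they are all irrelevant at small $\eta$, so weak pumping opens no gap.

Equations (10) and (11) of Ref.~\cite{Rylands} state the opposite. They were obtained by identifying a change in the sign of the mass term $\cos2\phi$ with $K\to1/K$. That sign is reversed by $\phi\to\phi+\pi/2$, which is a translation by half a period. The two signs therefore give the same spectrum at the \textit{same} $K$.

To locate the transition, we take $\eta$ and $\delta$ small. The mode $\sum_t\phi_t$ decouples and stays gapless. Its compressibility gives it the Luttinger parameter
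\begin{equation}
K_c^{-2}=K^{-2}-(1-1/N)\eta+O(\eta^2).
\end{equation}
The $N-1$ relative modes share one velocity $v_s$, by permutation symmetry. Interactions among fermions moving in the same direction only shift $v_s$. In terms of the traceless chiral currents $J^{R,L}_{ts}$, formed from $\psi^\dagger_t\psi_s$, the remaining marginal interaction is
\begin{equation}\label{S}
S_{\rm int}=2\pi\!\int\!\dd^2X\Big[y\sum_{t\ne s}J^R_{ts}J^L_{st}+z\sum_tJ^R_{tt}J^L_{tt}\Big],
\end{equation}
where $X=(x,v_s\tau)$. The coupling $y$ locks the density waves of different tubes. The coupling $z$ sets the Luttinger parameter $K_s$ of the relative modes.

\textit{Tonks-Girardeau limit} ---
At $\gamma=\infty$, multiply the wavefunction by $\prod\mathrm{sgn}(x_i-x_j)$, taken over pairs in the same tube. This leaves every $\rho_t$ unchanged and turns Eq.~\eqref{Heff} into the attractive SU($N$) Gaudin-Yang gas, which is integrable for all $\eta$~\cite{Sutherland,Takahashi}. Its ground state is a liquid of bound states with one atom from each tube. Detaching one atom from such a bound state costs an energy that we call $2M$. The weak-coupling result of Ref.~\cite{MarinoReis}, whose coupling constant is our $\pi^2\eta/N^2$, reads
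\begin{equation}\label{MTG}
\MTG\simeq\frac{4E_F}{\Gamma(1-1/N)}\Big(\frac{\eta}{4}\Big)^{1/N}e^{-2/\eta}.
\end{equation}
The exponent is twice that in Ref.~\cite{Rylands}, where the $2k_F$ projection of the steady-state condition carries an extra factor of two.

\textit{Finite interaction} ---
For $\delta\neq0$ the couplings $y$ and $z$ differ. As the cutoff is lowered from $\Lambda$ to $\Lambda e^{-\ell}$, they obey
\begin{equation}\label{RG}
\begin{split}
\dd y/\dd\ell&=2yz+(N-2)y^2-y\,[z^2+(N-1)y^2],\\
\dd z/\dd\ell&=Ny^2(1-z)
\end{split}
\end{equation}
through two loops. We choose $\Lambda=2e^{\gamma_E}k_F$, with $\gamma_E$ Euler's constant. Matching to Eq.~\eqref{Heff} then gives, through second order in $\eta$ and $\delta$,
\begin{equation}\label{init}
y_0=\tfrac12\ln(1+K^2\eta/N),\qquad z_0=y_0-\delta .
\end{equation}
Equations~\eqref{RG} and \eqref{init} are derived and solved in the Supplemental Material.

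The flow reaches strong coupling when $\eta$ exceeds
\begin{equation}\label{etac}
\eta_c=\frac{4N\delta}{N+2}\left[1-\frac{3N^2+22N+16}{2(N+2)(N+4)}\,\delta+O(\delta^2)\right].
\end{equation}
It does so along the line $y=z$, so SU($N$) symmetry is restored at low energy, as happens in coupled chains~\cite{Lin}. We can therefore calibrate the gap against the integrable case. Define $r=\eta_c/\eta$ and
\begin{gather}
p=\frac{N}{N+2},\quad\alpha=\frac{N-2}{N(N+2)},\quad\beta=\frac{N^2-4}{N(N+4)},\nonumber\\
F(r)=p\int_0^1\frac{t^{p-1}\,\dd t}{1-r+rt}={}_2F_1(1,1;1+p;r).\label{F}
\end{gather}
Our main result is
\begin{multline}\label{main}
M=\MTG(\eta)\,(1-r)^{-\beta}\exp\Big\{(1-\beta)\,rF(r)\\
-\Big(\frac2\eta-\alpha\Big)\big[F(r)-1\big]\Big\}.
\end{multline}
At fixed $N\ge2$ and fixed $r<1$, its relative error is $O(\delta)$ up to logarithms. For repulsive fermions, $\eta_c$ and $r$ are negative and there is no threshold.

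Equation~\eqref{main} passes smoothly through the TG point $r=0$. Finite repulsion is nevertheless a large effect, since at fixed $0<r<1$ it reduces the gap by a factor exponential in $\gamma$. The TG formula is accurate only for $\gamma\gg\eta^{-2}$.

Close to threshold,
\begin{equation}\label{BKT}
\ln\frac{M}{E_F}\simeq-\frac{\pi\gamma}{8\sin\pi p}\Big(1-\frac{\eta_c}{\eta}\Big)^{-2/(N+2)} .
\end{equation}
The exponent is the one known for BKT transitions on the SU($N$) root lattice~\cite{Bulgadaev}. A power law appears if $N\to\infty$ is taken first. Then $F=-\ln(1-r)/r$, and
\begin{equation}\label{largeN}
M=4E_F\,(1-\eta_c/\eta)^{1/(2K-2)} .
\end{equation}
For $K<1$ and $\eta\ll|\eta_c|$ this gives $M\propto\eta^{1/(2-2K)}$, which confirms the fermionic exponent of Ref.~\cite{Rylands}.

Below threshold, $y$ flows to zero and all modes are gapless. To leading order in $\delta$, the relative modes have
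\begin{equation}\label{Ks}
\ln K_s=\delta\,(1-\eta/\eta_c)^{2/(N+2)} .
\end{equation}

\textit{Experimental signatures} ---
By Eq.~\eqref{slave}, the emitted light images the summed density. At finite $N$ the density wave slides and fluctuates, so the $2k_F$ part of $\langle\Phi\rangle$ vanishes. The order appears in the correlations instead. Above threshold and for $x\gg v_F/M$, their oscillating part is
\begin{multline}\label{field}
g^2\langle\Phi(x)\Phi(0)\rangle\simeq
\frac{B_N\,M^2\,\eta^{2/N^2}}{(1-r)^{(N-1)(N+2)/N^2}}\\
\times\Big(\frac{E_F}{M}\Big)^{2/N}\frac{\cos2k_Fx}{(k_Fx)^{2K_c/N}} .
\end{multline}
The number $B_N$ depends on $N$ alone. It equals $2$ at $N=\infty$, and we have not computed it otherwise. Below threshold the decay exponent is $2K_c/N+2(1-1/N)K_s\approx2$. It therefore drops by $2(1-1/N)$ at the transition.

The threshold is on the scale of the proposed couplings. For $\gamma=40$, Eq.~\eqref{etac} gives $\eta_c\approx0.3$ with 100 tubes and about half that with two, while Ref.~\cite{Rylands} estimates that $\eta\approx0.8$ is attainable. Cavity Bragg spectroscopy should show the gapless sliding mode together with a continuum that starts at $2M$.

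In conclusion, the photon-mediated Peierls transition of bosons needs at least two tubes and a finite pump strength. Near the TG limit, its threshold and gap are given by Eqs.~\eqref{etac} and \eqref{main} for every $N$. At moderate $\gamma$ we have shown only that the liquid is stable under weak pumping. The phase diagram there remains open, as do the effects of photon loss and of a finite interaction range.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\section*{\large Supplemental Material}

\section{Origin of the flow equations}

Beta functions for anisotropic current interactions were studied in Ref.~\cite{GLM}. We derive the two-loop terms here, because the matching below requires a precisely specified scheme.

Let $T^a$ be Hermitian generators with $\mathrm{tr}\,T^aT^b=\delta^{ab}$ and $[T^a,T^b]=if_{abc}T^c$. Equation~\eqref{S} is a special case of $2\pi\sum h_{ab}\int J_R^aJ_L^b$ with $h$ diagonal. We have $h_a=y$ for the off-diagonal generators and $h_a=z$ for the diagonal ones. We use a rotation-invariant subtraction scheme that respects independent SU($N$) transformations of the right and left currents.

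Current correlators are fixed by Ward identities, which contain only $f_{abc}$ and $\delta_{ab}$. A term of order $n$ in the beta function fuses $n$ right currents into one and $n$ left currents into one. It is the product of a tensor for each chirality and a number that is independent of the group. At second order the only tensor is $f$.

At third order each chirality supplies either a nested commutator ($ff$) or a contraction ($\delta\delta$). Under permutations of the three vertices, the nested commutators span the two-dimensional irreducible representation, by the Jacobi identity. The contractions span that representation plus the trivial one. There are thus three kinds of invariant:
\begin{itemize}
\item Terms with $\delta\delta$ on both sides. These would also occur for abelian currents, whose interaction is exactly marginal, so they vanish.
\item One term with $ff$ on both sides. For $y=z$ it is a nonzero multiple of $N^2y^3$.
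\item One mixed term and its mirror image. Here they equal $h_a\sum_{bc}f_{abc}^2h_b^2$, which is $2Ny^3$ for $y=z$.
\end{itemize}
The isotropic flow is $\dd y/\dd\ell=Ny^2-Ny^3$~\cite{MarinoReis}, as reflected in the factor $\eta^{1/N}$ of Eq.~\eqref{MTG}. It fixes the remaining coefficients:
\begin{equation}\label{beta}
\frac{\dd h_a}{\dd\ell}=\frac12\sum_{bc}f_{abc}^2\,\big(h_bh_c-h_ah_b^2\big).
\end{equation}
The total weight is $\sum_{bc}f_{abc}^2=2N$. For diagonal $a$, all of it comes from off-diagonal $b$ and $c$. For off-diagonal $a$, diagonal $b$ contributes $2$, diagonal $c$ contributes $2$, and the rest is $2N-4$. This gives Eq.~\eqref{RG}. The part linear in $y$ shows that $2-2K_s=2z-z^2$, so
\begin{equation}\label{Kz}
K_s=e^{-z}+O(z^3).
\end{equation}

The only covariant quadratic redefinition of $h$ adds a multiple of the one-loop term, which is the same as rescaling $\Lambda$. We remove this freedom by requiring that, at $y=0$, the operator $\mathcal B=J^R_{ts}J^L_{st}$ obeys
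\begin{equation}\label{norm}
\langle\mathcal B(X)\mathcal B^\dagger(0)\rangle=(2\pi|X|)^{-4}(\Lambda|X|)^{4-4K_s}\,[1+O(z^2)].
\end{equation}

\section{Initial conditions of the flow}

By the Bose-Fermi duality~\cite{Cheon}, Eq.~\eqref{Heff} is a theory of fermions with two weak couplings, $\eta$ and $\delta$. We need $y_0$ and $z_0$ through second order at $\Lambda=2e^{\gamma_E}k_F$.

\textit{The coupling $z_0$ to first order in $\eta$.} Give tube $t$ the density $\rho_0+n_t$ and a momentum $k_t$ per atom, with $\sum n_t=\sum k_t=0$. First-order perturbation theory gives the excess energy density
\begin{equation}
\frac12\sum_t\Big[\pi v_F\Big(K^{-2}+\frac\eta N\Big)n_t^2+\frac{v_F}{\pi}k_t^2\Big].
\end{equation}
The Luttinger form is $\frac12v_s\sum_t(\pi n_t^2/K_s+K_sk_t^2/\pi)$. With Eq.~\eqref{Kz}, this gives
\begin{equation}\label{z0}
z_0=\tfrac12\ln(K^{-2}+\eta/N),
\end{equation}
up to a term in $\eta^2$ and terms of third order.

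\textit{The coupling $y_0$ to first order in $\eta$.} Write the $2k_F$ part of $\rho_t$ as $e^{2ik_Fx}O_t+{\rm h.c.}$, with
\[
\langle O_t(X)O_t^\dagger(0)\rangle=Z\,(2\pi|X|)^{-2}(\Lambda|X|)^{2-2K}.
\]
The intertube interaction contains $-(\pi v_F\eta/N)\sum_{t\neq s}O_tO_s^\dagger$. Since $\dd x\,\dd\tau=K\dd^2X/v_F$, Eq.~\eqref{norm} gives $y_0=KZ\eta/2N$.

We find $KZ$ from the static density response of one tube at $q=2k_F+Q$. Let $L=\ln(4k_F/|Q|)$. The Fourier transform of the correlator gives
\begin{equation}\label{chi}
2\pi v_F\chi=KZ\int\frac{\dd R}{R}(\Lambda R)^{2-2K}J_0(QR)
={\rm const}-\frac{KZ}{2(K-1)}\,e^{-2(K-1)L}.
\end{equation}
Here we used $\Gamma(2-K)/\Gamma(K)=e^{2\gamma_E(K-1)+O(\delta^3)}$. The $L$-dependent part is $KZ\,[L-(K-1)L^2+\dots]$.

The Lieb-Liniger response is known to first order in $1/\gamma$~\cite{ChernyBrand}. At zero frequency it reduces to
\begin{equation}
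\chi(q)=\frac{k_FL_q}{\pi v_Fq}\Big[1+\frac8\gamma-\frac{2qL_q}{\gamma k_F}\Big],\qquad
L_q=\ln\Big|\frac{q+2k_F}{q-2k_F}\Big| .
\end{equation}
Near $2k_F$ this is $2\pi v_F\chi=(1+8/\gamma)L-4L^2/\gamma$. The $L^2$ terms agree, and the terms linear in $L$ give $KZ=K^2+O(\delta^2)$. Hence $y_0=K^2\eta/2N$ to this order.

\textit{The terms in $\eta^2$.} These can be found at $\delta=0$, where SU($N$) symmetry forces $y_0=z_0$. We first determine how they depend on $N$.

The second-order energy of the state $(n_t,k_t)$ is a sum over pairs of tubes. By Galilean invariance and dimensional analysis, each pair contributes $m(\pi v_F\eta/N)^2(\rho_t+\rho_s)$ times a function of $(n_t-n_s)/(\rho_t+\rho_s)$ and $(k_t-k_s)/(\rho_t+\rho_s)$. The constant part of this function gives a term linear in the total density, which is fixed. At quadratic order, the rest depends only on the differences.

The $y^2$ term of the field theory is also a sum over pairs of an $N$-independent function of these differences. Any mismatch between the two must be absorbed into $z_0$ and $v_s$. It is a combination of $\sum_{t<s}(n_t-n_s)^2=N\sum_tn_t^2$ and the same sum for $k_t$. Therefore
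\begin{equation}\label{sigma}
y_0=z_0=\tfrac12\ln(1+\eta/N)+\sigma N(\eta/2N)^2,
\end{equation}
with $\sigma$ independent of $N$.

We fix $\sigma$ by taking $N\to\infty$ at fixed $\lambda=Ny$. Equation~\eqref{RG} becomes $\dd\lambda^{-1}/\dd\ell=-(2-2K_s)\lambda^{-1}-1$, with $K_s$ constant. The sum of bubble diagrams gives an effective $2k_F$ interaction whose inverse is
\begin{equation}
\frac1\lambda-\int_{1/\Lambda}^\infty\frac{\dd R}{R}(\Lambda R)^{2-2K_s}J_0(QR)-C,
\end{equation}
where $C$ is a possible scheme constant. This expression must scale as $\Lambda^{2-2K_s}$. For $|Q|\ll\Lambda$ the first two terms together already do, so $C=0$. This extends to $K_s=1$ by continuity, and there the expression equals $1/\lambda-L$. The same sum in the microscopic model is $2/\eta-2\pi v_F\chi=2/\eta-L$. Thus $\lambda=\eta/2$ and $\sigma=0$. The three steps together give Eq.~\eqref{init}.

\section{Solution of the flow equations}

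Set $u=Ny+2z$, $w=y-z$ and $\dd s=y\,\dd\ell$. Equation~\eqref{RG} becomes
\begin{equation}
\frac{\dd u}{\dd s}=Nu-\frac{N[u^2+(N-2)w^2]}{N+2},\qquad
\frac{\dd w}{\dd s}=-2w-\frac{w[(N-2)u+(3N-2)w]}{N+2}.
\end{equation}
The quadratic terms are removed by the variables
\begin{equation}
U=u+\frac{u^2}{N+2}-\frac{N(N-2)\,w^2}{(N+2)(N+4)},\qquad
W=w+\alpha uw-\frac{(3N-2)\,w^2}{2(N+2)} .
\end{equation}
To two-loop accuracy, $U=U_0e^{Ns}$ and $W=W_0e^{-2s}$. Inverting the change of variables gives
\begin{equation}\label{yUW}
(N+2)y=U+2W-\frac{U^2}{N+2}-2\alpha UW+4bW^2,\qquad b=\frac{N^2+2N-2}{(N+2)(N+4)} .
\end{equation}
With $A=\eta/2p$, the initial conditions \eqref{init} are
\begin{equation}\label{U0}
U_0=A(1+2p\delta)-2\delta-\frac{N-8}{N+4}\delta^2,\qquad
W_0=\delta\Big[1+\alpha A-\frac{3N-4}{2N}\delta\Big].
\end{equation}

\textit{Threshold.} If $U_0>0$, then $U$ grows and $W$ decays, so the flow runs to strong coupling along $y=z$. If $U_0<0$, it stops at $y=0$. Setting $U_0=0$ gives Eq.~\eqref{etac}. In the second case the flow stops at $e^{-(N+2)s}=-U_0/2W_0=1-\eta/\eta_c$, to leading order. There $z=-W$, which gives Eq.~\eqref{Ks}.

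\textit{Gap.} In terms of $r=\eta_c/\eta$, Eq.~\eqref{U0} reads
\begin{equation}\label{U0r}
U_0=A(1+2p\delta)(1-r),\qquad 2W_0=A(1+2p\delta)\,r\,[1+A(\alpha-\beta r)],
\end{equation}
where we used $2\delta\simeq Ar$ in the correction term. We follow the flow up to a small fixed value $U_f$. Let $\xi=2W/U$, so that $(N+2)\dd s=-\dd\xi/\xi$ and $U=U_0(\xi_0/\xi)^p$. Expanding $1/y$ with Eq.~\eqref{yUW} gives
\begin{equation}\label{ell}
\ell_f=\int\frac{\dd s}{y}=\int_{\xi_f}^{\xi_0}\frac{\dd\xi}{\xi}
\left[\frac{1}{U(1+\xi)}+\frac{(N+2)^{-1}+\alpha\xi-b\xi^2}{(1+\xi)^2}\right]\equiv\ell_1+\ell_2 .
\end{equation}
The endpoint $\xi_f$ is at most $O(\delta)$, since $|W|$ decreases.

In the first term we substitute $t=\xi/\xi_0$ and use Eq.~\eqref{U0r}:
\begin{equation}\label{l1}
\ell_1+\frac1{pU_f}=\int_0^1\frac{t^{p-1}\dd t}{U_0+2W_0t}
=\frac{2F}{\eta}-rF-(\alpha-\beta r)(F-1).
\end{equation}
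The last term uses $\int_0^1rt^p(1-r+rt)^{-2}\dd t=F-1$, which follows from Eq.~\eqref{F} on integrating by parts.

The second term is elementary, and in it we may set $\xi_0=r/(1-r)$ and $U_0=A(1-r)$. Using
\[
b+\frac1{N+2}=\beta+\frac1N,\qquad b+\alpha-\frac1{N+2}=\beta,
\]
we find
\begin{equation}\label{l2}
\ell_2=\frac1N\ln\frac{U_f}{U_0}+\Big(\beta+\frac1N\Big)\ln(1-r)+\beta r
=\frac1N\ln\frac{U_f}{A}+\beta\,[\ln(1-r)+r].
\end{equation}

Now compare this flow with the TG flow at the same $\eta$, for which $r=0$ and $F=1$. At $U=U_f$ the two theories have the same couplings and velocity up to $O(\delta)$. Their gaps are therefore the same multiple of their running cutoffs, and
\begin{equation}
\ln\frac{M}{\MTG}=\ell_f(0)-\ell_f(r)=-\Big(\frac2\eta-\alpha\Big)(F-1)+(1-\beta)rF-\beta\ln(1-r).
\end{equation}
This is Eq.~\eqref{main}, and $U_f$ has dropped out. Equation~\eqref{BKT} follows from $F\simeq(\pi p/\sin\pi p)(1-r)^{p-1}$ as $r\to1$.

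\textit{Errors.} At fixed $r\neq0$, $\eta$ is of order $\delta$. Third-order terms in the initial conditions then shift $\ell_f$ by $O(\delta^3/\eta^2)=O(\delta)$. Higher loops add terms of order $U$ and $W$ to the bracket in Eq.~\eqref{ell}. Those that depend only on $U$ cancel between the two flows, apart from an $O(\delta)$ contribution from the different starting points. The others contain a factor $W=O(\delta)$ and are integrated over a range $s=O(|\ln\eta|)$. Irrelevant operators give corrections in powers of $M/E_F$, which are exponentially small.

\section{Correlations of the cavity field}

By Eq.~\eqref{slave}, the $2k_F$ part of $g\Phi$ is $(\pi v_F\eta/N)\sum_tO_t$. The quadratic action gives $O_t$ the dimension $K_c/N+(1-1/N)K_s$. The $y$ term converts $O_t$ into each of the other $N-1$ operators $O_s$ at the rate $y$. This is the same fusion that produces the term $(N-2)y^2$ in Eq.~\eqref{RG}. The running dimension of the sum is therefore
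\begin{equation}
d_O=1+\frac{K_c-1}{N}-\frac{N-1}{N}\,(Ny+z).
\end{equation}
The one-loop equations give $(Ny+z)\dd\ell=\frac12\dd\ln y+\frac{N+2}{2N}\dd\ln u$. Since $y_0\propto\eta$, $u_0\propto\eta(1-r)$ and $e^{-\ell_f}\propto M/E_F$, we have
\begin{equation}
\exp\Big(-2\int_0^{\ell_f}d_O\,\dd\ell\Big)\propto
\Big(\frac{M}{E_F}\Big)^{2+2(K_c-1)/N}\eta^{-2+2/N^2}(1-r)^{-(N-1)(N+2)/N^2}.
\end{equation}
At weak coupling, higher orders only change the $N$-dependent constant of proportionality. Beyond the length $v_F/M$ the relative modes are locked, and the gapless mode contributes the factor $(Mx/v_F)^{-2K_c/N}$. Multiplying these two factors by $(\eta E_F)^2$ gives Eq.~\eqref{field}.

\section{Comparison with exact results}

Two limits reduce to the sine-Gordon model, which is solved without Eq.~\eqref{RG}. Consider a perturbation $2\mu\cos\varphi$, where $e^{i\varphi}$ has unit normalization and dimension $d<2$, and let $\nu=d/(2-d)$. At velocity $v$, the soliton mass $M$ and the singular part of the energy density obey~\cite{Zam}
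\begin{equation}\label{Zam}
\pi\mu=\frac{\Gamma(d/2)}{\Gamma(1-d/2)}\left[\frac{M}{v}\,\frac{\sqrt\pi\,\Gamma(\frac{1+\nu}2)}{2\,\Gamma(\frac\nu2)}\right]^{2-d},\qquad
\varepsilon_{\rm sing}=-\frac{M^2}{4v}\tan\frac{\pi\nu}{2}.
\end{equation}

\textit{Two tubes.} Take $0<1-K\ll1$ and $\eta\ll(1-K)^2$. The relative mode has $d=2K$ and $\mu=y_0\Lambda^{2-2K}/2\pi$, with $y_0=K^2\eta/4$. Equation~\eqref{Zam} gives
\begin{equation}
M=4E_F\sqrt{\frac{2(1-K)}{\pi}}\left[\frac{K^2\eta}{8(1-K)}\right]^{1/(2-2K)} .
\end{equation}
In Eq.~\eqref{main} we have $\alpha=\beta=0$, $\eta_c\simeq2(K-1)/K^2$, and $F\simeq\ln(4|r|)/(2|r|)$ as $r\to-\infty$. With Eq.~\eqref{MTG}, these give the same expression, including its prefactor. This tests Eq.~\eqref{sigma} at $N=2$, although $\sigma$ was fixed at $N=\infty$.

\textit{Infinitely many tubes.} Here we minimize the energy over a classical potential $2\Delta\cos2k_Fx$, as is done for spin-Peierls chains~\cite{Orignac}. The constant in Eq.~\eqref{chi} must reproduce $2\pi v_F\chi=L$ as $K\to1$, so it is $K^2/(2K-2)+O(\delta)$. The regular part of the energy density, including the cost of the light, is then $(\eta^{-1}-\eta_c^{-1})\Delta^2/\pi v_F$ with $\eta_c=4(K-1)/K^2$. This agrees with Eq.~\eqref{etac}.

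For the singular part, $d=K$ and $\mu=\Delta\sqrt Z\Lambda^{1-K}/2\pi v$, with $v=v_F/K$. Up to factors $1+O(\delta^2)$, Eq.~\eqref{Zam} gives $K\Delta^2=M^2(M/4E_F)^{2-2K}$ and the total energy density
\begin{equation}
\frac{M^2}{4\pi v_F(K-1)}\left[1-K(1-r)\Big(\frac{M}{4E_F}\Big)^{2-2K}\right].
\end{equation}
Its minimum is Eq.~\eqref{largeN}, because $K(2-K)=1+O(\delta^2)$. At the minimum $\Delta^2\simeq M^2/(1-r)$, which is Eq.~\eqref{field} with $B_\infty=2$.

\textit{First order in $\delta$ at any $N$.} A last check tests the integration of the flow. Permutation symmetry keeps the $N$ elementary excitations degenerate, so to first order only the SU($N$)-singlet part of $h$ shifts their mass. That part is the mean of the $h_a$, namely $\bar y=y_0-\delta/(N+1)$. Inserting it into the isotropic law $M\propto\bar y^{1/N}e^{-1/(N\bar y)}$ gives
\begin{equation}
\ln\frac{M}{\MTG}\simeq-\frac{4N}{N+1}\frac{\delta}{\eta^2}+\frac{2(2N-1)}{N+1}\frac{\delta}{\eta}.
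\end{equation}
Expanding Eq.~\eqref{main} with $F\simeq1+r/(1+p)$ and $r\simeq4p\delta/\eta$ reproduces both terms.

\end{document}
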